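\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tp}[1]{\,{}^{t}\!#1}
\DeclareMathOperator{\Sym}{\mathbf{S}}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Weak}{Weak}
\DeclareMathOperator{\Strong}{Strong}
\DeclareMathOperator{\Semi}{Semi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

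\title[Positive cycles and binary quadratic forms]{Positive cycles on abelian varieties and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A divisor class on an abelian variety is nef exactly when it is pseudoeffective, and both properties can be read off from a Hermitian form. Debarre, Ein, Lazarsfeld and Voisin \cite{DELV} discovered that these notions separate in codimension two, and their main theorem says how they do so on the self-product of a very general abelian surface. They proved it by computation and asked for a more conceptual argument. We give here a short proof. It traces the theorem to the fact that a real binary quadratic form with nonnegative discriminant has real factors.

To state the result, let $B=V/\Lambda$ be a complex abelian variety, and let $N^k(B)$ be the space of real cycles of codimension $k$ modulo numerical equivalence. It contains the closed convex cone $\Psef^k(B)$ generated by effective cycles, the closed convex cone $\Sym^k\Psef^1(B)$ generated by products of $k$ pseudoeffective divisor classes, and the cone $\Nef^k(B)$ of classes that are nonnegative on all $k$-dimensional subvarieties. Numerical equivalence on $B$ is homological equivalence \cite{Lie}, so we may regard a class as a real $(k,k)$-form on $V$. Such a form is \emph{semipositive} if it is a sum of forms $i^{k^2}\phi\wedge\overline\phi$ with $\phi\in\bigwedge^kV^*$, and \emph{strongly positive} if the $\phi$ can be taken decomposable. It is \emph{weakly positive} if it is nonnegative on each complex $k$-plane. These conditions define three more cones $\Semi^k(B)$, $\Strong^k(B)$ and $\Weak^k(B)$ in $N^k(B)$.

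\begin{theoremalpha}[{\cite[Theorem B]{DELV}}]\label{main}
If $B=A\times A$, where $A$ is a very general principally polarized abelian surface, then
\begin{gather*}
\Sym^2\Psef^1(B)\,=\,\Psef^2(B)\,=\,\Strong^2(B)\,=\,\Semi^2(B),\\
\Semi^2(B)\,\subsetneqq\,\Weak^2(B)\,\subsetneqq\,\Nef^2(B).
\end{gather*}
\end{theoremalpha}

The equalities come from a more precise statement, which holds for every polarized abelian variety $(A,\theta)$ of dimension at least two. For a real linear form $u=aX+bY$, let $\theta_u\in N^1(A\times A)$ be the pull-back of the $(1,1)$-form $\theta$ under $(z,w)\mapsto az+bw$. As in \cite{DELV}, polynomials in these classes are called \emph{canonical}. When $A$ is very general, all classes are canonical.

\begin{theoremalpha}\label{three}
Let $(A,\theta)$ be a polarized abelian variety of dimension $g\ge2$. Every semipositive canonical class of codimension two on $A\times A$ is a sum of three products $\theta_u\theta_v$.
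\end{theoremalpha}

\noindent Since the $\theta_u$ are pseudoeffective, this contains \cite[Theorem 4.1]{DELV}. It also yields Corollary C of that paper, with the semipositive cone in place of the strongly positive one in dimension two. For $g=3$ this strengthening is due to Rempel \cite{Rem}.

\begin{corollaryalpha}\label{cor}
If $B=A\times A$, where $A$ is a very general principally polarized abelian variety of dimension $g\ge2$, then for $k=2$ and $k=2g-2$,
\[
\Sym^k\Psef^1(B)\,=\,\Psef^k(B)\,=\,\Strong^k(B)\,=\,\Semi^k(B).
\]
\end{corollaryalpha}

Here is the idea of the proof of Theorem \ref{three}. Canonical classes of codimension two correspond to symmetric $3\times3$ matrices $M$, in such a way that $\theta_u\theta_v$ corresponds to $q\tp{q}$, where $q$ is the vector of coefficients of the quadratic form $uv$. If a class is semipositive, then $M$ is a sum of three matrices $q\tp q$, and the discriminants of the three $q$'s have nonnegative sum. After at most two plane rotations each discriminant is nonnegative, and it only remains to factor each $q$.

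The proof in \cite{DELV} writes out six Hermitian matrices of size six and reduces their general combination by row and column operations. It then considers a one-parameter family of subcones of $\Sym^2\Psef^1$, and finds each as a double dual, using that nonnegative quartic polynomials are sums of squares. None of these steps is needed below, and neither is the structure theory of the canonical algebra. For the strict inclusions, we replace the estimates in Pl\"ucker coordinates of \cite{DELV} by restriction to the graph of a $2\times2$ matrix.

Several ingredients are borrowed. The matrix $M$ and the inequalities that semipositivity imposes on it appear in \cite[\S4]{DELV} as the outcome of the row reduction, and we use the classes $\mu_t$ found there to separate the cones. Rempel \cite{Rem}, in his study of higher codimensions and higher powers of $A$, explained the block structure of the Hermitian matrices by representation theory. The rotation argument is that of Sturm and Zhang \cite{SZ}, and comes from quadratic optimization; we give its proof in full. What we add is the reading of the inequalities in terms of $uv$ and its discriminant, which allows that argument to be applied.

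Standard facts are collected in \S1. Theorem \ref{three} is proved in \S2 and Theorem \ref{main} in \S3. Corollary \ref{cor} and some other complements occupy \S4, and \S5 raises a question.

\section{Positive and canonical classes}

This section fixes notation and recalls the background that we need.

\subsection*{The chain of cones}
On an abelian variety $B=V/\Lambda$ of dimension $n$ one has
\begin{equation}\label{chain}
\begin{aligned}
\Sym^k\Psef^1(B)\ \subseteq\ \Psef^k(B)\ &\subseteq\ \Strong^k(B)\\
&\subseteq\ \Semi^k(B)\ \subseteq\ \Weak^k(B)\ \subseteq\ \Nef^k(B).
\end{aligned}
\end{equation}
The first inclusion holds because general translates of effective divisors meet properly. The third and fourth are immediate from the definitions. A weakly positive form has nonnegative integral over any subvariety of the appropriate dimension. This gives the last inclusion. It also gives the second, because the cone of strongly positive $(k,k)$-forms on $V$ is dual to the cone of weakly positive $(n-k,n-k)$-forms \cite[III.1]{Dem}.

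A real $(2,2)$-form on $V$ can be written $\eta=\sum c_s\,\phi_s\wedge\overline{\phi_s}$, with $c_s\in\R$ and $\phi_s\in\bigwedge^2V^*$. The Hermitian form
\[
h_\eta(\xi)\ =\ \sum c_s\,|\phi_s(\xi)|^2\qquad\big(\xi\in\textstyle\bigwedge^2V\big)
\]
depends only on $\eta$, and it does so linearly. It is nonnegative if and only if $\eta$ is semipositive.

\subsection*{Canonical classes}
Let $(A,\theta)$ be a polarized abelian variety of dimension $g$, and put $B=A\times A$. Choose linear coordinates on the universal cover of $A$ in which $\theta=i\sum dz_j\wedge d\overline z_j$, and let $(z,w)$ be the resulting coordinates on $V=\C^g\oplus\C^g$. Set
\begin{gather*}
\theta_1=i\sum dz_j\wedge d\overline z_j\ \ ,\ \ \theta_2=i\sum dw_j\wedge d\overline w_j,\\
\lambda=i\sum(dz_j\wedge d\overline w_j+dw_j\wedge d\overline z_j).
\end{gather*}
Then for $u=aX+bY$ we have
\[
\theta_u\ =\ a^2\theta_1+ab\,\lambda+b^2\theta_2 .
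\]
If $a$ and $b$ are integers, not both zero, then $\theta_u$ is the pull-back of an ample class by a surjective homomorphism $B\to A$. By scaling and passing to the limit, every $\theta_u$ is a pseudoeffective divisor class. We write $N^\bullet_\can(B)\subseteq N^\bullet(B)$ for the algebra generated by the $\theta_u$, or equivalently by $\theta_1$, $\lambda$ and $\theta_2$.

As in \cite{DELV}, the hypothesis that $A$ is very general enters only through the following classical fact \cite{Tan}, \cite{Rib}.

\begin{proposition}[Tankeev, Ribet]\label{hodge}
For a very general principally polarized $(A,\theta)$, the classes $\theta_1,\lambda,\theta_2$ generate the algebra of Hodge classes on $B=A\times A$. Hence $N^\bullet(B)=N^\bullet_\can(B)$.
\end{proposition}

\noindent Indeed, the Hodge group of $A$ is the symplectic group of $H=H^1(A,\Q)$, and the Hodge classes on $B$ are its invariants in $\bigwedge^\bullet(H\oplus H)$ \cite[17.3.3 and 17.4.2]{BL}. By Weyl's first fundamental theorem, these invariants are generated by the copies of the symplectic form in the three summands of $\bigwedge^2(H\oplus H)=\bigwedge^2H\oplus(H\otimes H)\oplus\bigwedge^2H$. Those copies are $\theta_1$, $\lambda$ and $\theta_2$.

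\section{Semipositive classes on the self-product of an abelian variety}

In this section we prove Theorem \ref{three}. We keep the notation above and assume that $g\ge2$.

\subsection*{Products of divisors and binary quadratic forms}
Identify a real quadratic form $q=q_0X^2+q_1XY+q_2Y^2$ with the column vector of its coefficients. For a real symmetric matrix $M=(m_{jk})_{0\le j,k\le2}$, define
\begin{align*}
[M]\ &=\ m_{00}\theta_1^2+m_{01}\theta_1\lambda+m_{02}\lambda^2+(m_{11}-2m_{02})\theta_1\theta_2+m_{12}\theta_2\lambda+m_{22}\theta_2^2,\\
\delta(M)\ &=\ m_{11}-4m_{02}.
\end{align*}
Both are linear in $M$. Every class in $N^2_\can(B)$ is of the form $[M]$, and
\[
\delta(q\tp q)\ =\ q_1^2-4q_0q_2\ =\ \disc(q).
\]
The reason for the definition is the identity
\begin{equation}\label{key}
\theta_u\theta_v\ =\ [\,q\tp q\,]\qquad\text{for }q=uv.
\end{equation}
To check it, let $u=aX+bY$ and $v=a'X+b'Y$, so that $(q_0,q_1,q_2)=(aa',\,ab'+a'b,\,bb')$. In the product $\theta_u\theta_v$, the six monomials, taken in the order above, have coefficients
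\[
q_0^2\ ,\quad q_0q_1\ ,\quad q_0q_2\ ,\quad (ab')^2+(a'b)^2=q_1^2-2q_0q_2\ ,\quad q_1q_2\ ,\quad q_2^2 .
\]

\begin{lemma}\label{test}
If the class $[M]$ is semipositive, then $M$ is positive semidefinite and $\delta(M)\ge0$.
\end{lemma}

\begin{proof}
Let $(e_j,f_j)$ be the basis of $V$ dual to $(dz_j,dw_j)$, and for $x\in\R^3$ put
\[
\xi_x\ =\ x_0\,e_1\wedge e_2+x_1\,(e_1\wedge f_2+f_1\wedge e_2)+x_2\,f_1\wedge f_2 .
\]
The lemma follows from the formulas
\begin{equation}\label{values}
h_{[M]}(\xi_x)\ =\ 2\tp xMx\qquad,\qquad h_{[M]}(e_1\wedge f_1)\ =\ \delta(M),
\end{equation}
which we claim hold for every symmetric $M$. The forms $q=uv$ include the open set $\{\disc>0\}$, so the corresponding matrices $q\tp q$ span the symmetric matrices. By linearity we may therefore assume that $M=q\tp q$, with $u$, $v$ and $q=uv$ as above.

Put $\ell_j=a\,dz_j+b\,dw_j$ and $\ell'_k=a'dz_k+b'dw_k$. Then $\theta_u=i\sum\ell_j\wedge\overline{\ell_j}$ and $\theta_v=i\sum\ell'_k\wedge\overline{\ell'_k}$, so \eqref{key} gives
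\[
h_{[M]}(\xi)\ =\ \sum_{j,k}\big|(\ell_j\wedge\ell'_k)(\xi)\big|^2 .
\]
On $\xi_x$, the forms $\ell_1\wedge\ell'_2$ and $\ell_2\wedge\ell'_1$ take the values $\pm(q_0x_0+q_1x_1+q_2x_2)$, and the others vanish. On $e_1\wedge f_1$, only $\ell_1\wedge\ell'_1$ contributes. Its value is $ab'-a'b$, whose square is $\disc(q)$. This proves \eqref{values}.
\end{proof}

\subsection*{Decomposition of semipositive classes}
The next lemma is a special case of the rank-one decomposition in \cite{SZ}.

\begin{lemma}[Sturm, Zhang]\label{rotate}
If $M$ is positive semidefinite and $\delta(M)\ge0$, then
\[
M\ =\ p\tp p+q\tp q+r\tp r
\]
for some real quadratic forms $p,q,r$ with nonnegative discriminants.
\end{lemma}

\begin{proof}
Being positive semidefinite, $M$ can be written as $p\tp p+q\tp q+r\tp r$ with $p,q,r\in\R^3$. Choose such an expression in which as many as possible of the three discriminants vanish. Their sum is $\delta(M)\ge0$. So if one of them is negative, say $\disc(p)$, then another is positive, say $\disc(q)$. Replacing $(p,q)$ by
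\[
(\,p\cos s+q\sin s\ ,\ -p\sin s+q\cos s\,)
\]
does not change $p\tp p+q\tp q$. By the intermediate value theorem, the first of these two forms has discriminant zero for some $s\in(0,\pi/2)$. This contradicts our choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $[M]$ be semipositive. By the two lemmas,
\[
[M]\ =\ [\,p\tp p\,]+[\,q\tp q\,]+[\,r\tp r\,],
\]
where $p$, $q$ and $r$ have nonnegative discriminants. Each of them is thus a product of two real linear forms (possibly zero), and \eqref{key} applies to each term.
\end{proof}

\section{Weakly positive and nef classes in the case of a surface}

We turn to the strict inclusions in Theorem \ref{main}. Here $(A,\theta)$ is a principally polarized abelian surface and, following \cite{DELV}, we consider the classes
\[
\mu_t\ =\ 4\theta_1\theta_2+t\lambda^2\qquad(t\in\R).
\]

\subsection*{Restriction to graphs}
Weak positivity can be tested on a dense set of planes, and the graphs of linear maps form such a set.

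\begin{proposition}\label{weak}
The class $\mu_t$ is weakly positive exactly when $|t|\le1$. It is not semipositive unless $t=0$.
\end{proposition}

\begin{proof}
For a Hermitian $2\times2$ matrix $H$, let $\omega_H=i\sum H_{jk}\,dz_k\wedge d\overline z_j$ be the associated form on $\C^2$. In terms of the volume form $\nu=\omega_I^2/2$, we have $\omega_I\wedge\omega_H=\tr(H)\,\nu$ and $\omega_H^2=2\det(H)\,\nu$.

Let $T$ be any complex $2\times2$ matrix, and write $\|T\|^2=\tr(T^*T)$. On the plane $\{w=Tz\}$, the forms $\theta_1$, $\theta_2$, $\lambda$ restrict to $\omega_I$, $\omega_{T^*T}$, $\omega_{T+T^*}$. Hence $\mu_t$ restricts to
\begin{equation}\label{graph}
\big(\,4\|T\|^2+2t\det(T+T^*)\,\big)\,\nu .
\end{equation}
The inequality $2|xy|\le x^2+y^2$ for the eigenvalues of $T+T^*$, followed by the triangle inequality, gives
\[
2\,|\det(T+T^*)|\ \le\ \|T+T^*\|^2\ \le\ 4\|T\|^2 .
\]
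So $\mu_t$ is weakly positive for $|t|\le1$. Conversely, \eqref{graph} equals $8(1\pm t)\,\nu$ for $T=\mathrm{diag}(1,\pm1)$.

Finally, $\mu_t=[M]$ for a matrix with $m_{00}=0$ and $m_{02}=t$. If $t\ne0$ this matrix is not positive semidefinite, and Lemma \ref{test} gives the last assertion.
\end{proof}

\subsection*{A nef class}
It remains to find a nef class $\mu_t$ with $|t|>1$.

\begin{proposition}\label{nef}
For every symmetric $M$ one has $\mu_{3/2}\cdot[M]=10\,m_{11}$. Consequently $\mu_{3/2}$ is nef when $A$ is very general.
\end{proposition}

\begin{proof}
The Hermitian matrix of $a\theta_1+b\lambda+c\theta_2$ is the direct sum of two copies of $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Since the polarization is principal, it follows that
\[
(a\theta_1+b\lambda+c\theta_2)^4\ =\ 24\,(ac-b^2)^2 .
\]
Comparing coefficients, we find $\theta_1^2\theta_2^2=4$, $\theta_1\theta_2\lambda^2=-4$ and $\lambda^4=24$, while the other monomials of degree four vanish. Thus $\mu_{3/2}$ has product $10$ with $\theta_1\theta_2$, product $20$ with $\lambda^2$, and product $0$ with the other four monomials of degree two. Therefore
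\[
\mu_{3/2}\cdot[M]\ =\ 10\,(m_{11}-2m_{02})+20\,m_{02}\ =\ 10\,m_{11}.
\]
If $A$ is very general, the class of a surface in $B$ is of the form $[M]$ by Proposition \ref{hodge}. It is semipositive by \eqref{chain}, so $m_{11}\ge0$ by Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{hodge} and Theorem \ref{three} show that $\Semi^2(B)\subseteq\Sym^2\Psef^1(B)$. So the first four cones in \eqref{chain} coincide for $k=2$. By Propositions \ref{weak} and \ref{nef}, the class $\mu_1$ is weakly positive but not semipositive, and $\mu_{3/2}$ is nef but not weakly positive.
\end{proof}

\section{Complements}

We add two remarks, prove Corollary \ref{cor}, and recall what happens for products of elliptic curves with complex multiplication.

\begin{remark}
By \eqref{values}, the map $M\mapsto[M]$ is injective. So for any polarized $A$ of dimension $g\ge2$, the results of \S2 identify the cone of pseudoeffective canonical classes of codimension two with
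\[
\{\,M\ \mid\ M\text{ is positive semidefinite and }m_{11}\ge4m_{02}\,\}.
\]
This cone contains the identity matrix, which has rank three. Hence the number of terms in Theorem \ref{three} cannot be lowered.
\end{remark}

\begin{remark}
An isogeny identifies the underlying vector spaces, and pull-back and push-forward along it preserve effectivity. Theorem \ref{main} and Corollary \ref{cor} therefore hold for any abelian variety isogenous to $A\times A$.
\end{remark}

\subsection*{Cycles of dimension two}
In \cite{DELV}, one passes from codimension two to dimension two by the Fourier--Mukai transform. We use its counterpart in linear algebra, the Hodge star.

\begin{proof}[Proof of Corollary \ref{cor}]
The case $k=2$ follows as above from \eqref{chain}, Proposition \ref{hodge} and Theorem \ref{three}.

For $k=2g-2$, let $\Omega=\theta_1^g\theta_2^g/g!^2$, and regard $h_\eta$ as a matrix in the basis of $\bigwedge^2V$ given by wedge products of the $e_j$ and $f_j$. For a real $(2,2)$-form $\eta$, define the real $(k,k)$-form $\star\eta$ by requiring that
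\[
\eta'\wedge\star\eta\ =\ \tr(h_{\eta'}h_\eta)\,\Omega
\]
for all real $(2,2)$-forms $\eta'$. The map $\star$ is linear and injective. Products of semipositive forms are semipositive. So if $\star\eta$ is semipositive, then $\tr(h_{\eta'}h_\eta)\ge0$ for every semipositive $\eta'$, and therefore $\eta$ is semipositive.

Let $G\in\GL_2(\R)$ act on $V=\C^g\oplus\C^g$. For the trace pairing, pull-back by $G$ is adjoint to pull-back by $\tp G$, and both multiply $\Omega$ by $(\det G)^{2g}$. The definition of $\star$ thus gives
\[
\star(G^*\eta)\ =\ (\det G)^{2g}\,(\tp G^{-1})^*(\star\eta)\qquad\text{and}\qquad
\star(\theta_1\theta_2)\ =\ \frac{\theta_1^{g-1}\theta_2^{g-1}}{(g-1)!^2}.
\]
If $u$ and $v$ are independent, then $\theta_u\theta_v=G^*(\theta_1\theta_2)$ for some $G$. Hence $\star(\theta_u\theta_v)$ is a positive multiple of a product $\theta_{u'}^{g-1}\theta_{v'}^{g-1}$. By continuity, $\star(\theta_u\theta_v)$ lies in $\Sym^k\Psef^1(B)$ for all $u$ and $v$.

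In particular $\star$ maps $N^2(B)$ into $N^k(B)$. These spaces are dual, so they have the same dimension and the map is onto. Any class in $\Semi^k(B)$ is therefore $\star\eta$ for some $\eta\in\Semi^2(B)$. By Theorem \ref{three} it lies in $\Sym^k\Psef^1(B)$, and we conclude by \eqref{chain}.
\end{proof}

\subsection*{Elliptic curves with complex multiplication}
For completeness we include the other case treated in \cite{DELV}. The original proof is already short, and ours is only a variant of it.

\begin{proposition}[{\cite[Theorem A]{DELV}}]
Let $B=E^n$, where $E$ is an elliptic curve with complex multiplication. Then $\Psef^k(B)$ is the cone of all strongly positive $(k,k)$-forms on $\C^n$, and $\Nef^k(B)$ is the cone of all weakly positive ones.
\end{proposition}

\begin{proof}
The strongly positive cone is generated by the pull-backs of the volume form of $\C^k$ under linear maps $L\colon\C^n\to\C^k$. If $L$ is surjective and has entries in $\End(E)$, this pull-back is a positive multiple of the class of a fiber of $E^n\to E^k$. The rational multiples of such maps are dense, because $\End(E)\otimes\Q$ is dense in $\C$. Together with \eqref{chain} this proves the first assertion, and the second is dual to it.
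\end{proof}

\noindent Taking $A=E\times E$, one sees that the last inclusion in Theorem \ref{main} can be an equality for special surfaces.

\section{A question}

Part of the argument of \S2 survives in higher codimension. A product $\theta_{u_1}\cdots\theta_{u_k}$ is symmetric in the $u_j$ and quadratic in each of them. It is therefore a linear function of $q\tp q$, where $q=u_1\cdots u_k$ is now a binary form of degree $k$. But in general the reality of the roots of $q$ is no longer expressed by one quadratic inequality. In fact, Rempel \cite{Rem} has shown that $\Sym^k\Psef^1(A\times A)\ne\Semi^k(A\times A)$ for $3\le k\le g$ and $A$ very general.

\begin{problem}
For $k\ge3$, find inequalities defining the convex cone generated by the matrices $q\tp q$, where $q$ runs over the real binary forms of degree $k$ having only real roots.
\end{problem}

\end{document}
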